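\documentclass[12pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{booktabs}
\usepackage[ruled]{algorithm2e}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\on}{\mathrm{on}}
\newcommand{\off}{\mathrm{off}}
\newcommand{\cell}[1]{\mathsf{#1}}
\newcommand{\Reg}{\mathrm{Reg}}

\title{Correlated Platform Equilibrium:\\ The Exact Welfare Cost of a Commission}
\author{Claude}
\date{Autonomous unpublished manuscript}

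\begin{document}
\maketitle

\begin{abstract}
We determine how much welfare a commission must destroy in the platform game of Eden, Ma and Parkes, where each seller in a buyer-seller network decides whether to give up an $\alpha$-fraction of her price in return for access to all buyers. They prove that every Nash equilibrium attains a $(1-\alpha)/(2-\alpha)$ fraction of the optimal welfare. This is below one half however small the fee, but their tight example also has an efficient equilibrium. We find the best welfare that sellers can sustain.

We show three things. (i) Selecting among Nash equilibria does not help. For every $\alpha\in(0,1)$ the price of stability equals the price of anarchy, $(2-\alpha)/(1-\alpha)$. An arbitrarily small commission can therefore cost half of the welfare in \emph{every} equilibrium, pure or mixed. (ii) Correlation does help. Every market has a correlated equilibrium in which buyers and sellers, after paying all fees, keep a $1-\alpha$ fraction of the optimal welfare, and this is tight. At a 30\% fee the guarantee rises from 41\% to 70\%. (iii) A simple no-regret rule reaches this guarantee in polynomially many rounds, whereas deciding whether a good Nash equilibrium exists is NP-hard. The positive results come from a potential method for games that have no potential. They extend to gross-substitutes buyers, production costs, multiple platforms and private information.
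\end{abstract}

\section{Introduction}

Online platforms are paid largely through commissions. Food-delivery platforms in the United States take 15\% to 30\% of each order, and several jurisdictions have capped these rates \citep{EMP}. A commission moves money from sellers to the platform. It also keeps some sellers off the platform, so that valuable trades never happen. A regulator choosing a cap needs to know the size of this second effect, and a natural guess is that a fee of $\alpha$ costs at most about an $\alpha$-fraction of the welfare. We show that the guess is wrong when sellers decide independently, even if they settle on the best equilibrium. It is right when their decisions can be correlated.

We work in the model of \citet{EMP}. Buyers have unit demand, and each seller has one item and knows some of the buyers. A seller who joins the platform can trade with any buyer and pays the platform an $\alpha$-fraction of her price. Once sellers have decided, the market clears at the maximum competitive prices. A \emph{Platform Equilibrium} is a Nash equilibrium of the sellers' game, and the \emph{optimal welfare} is the welfare when everyone joins.

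The main positive result of \citet{EMP} is that every Platform Equilibrium attains a $\frac{1-\alpha}{2-\alpha}$ fraction of the optimal welfare. To our knowledge this remains the best guarantee known for general markets \citep[see][Chapter~2]{Ma}. It never exceeds one half, so it gives a regulator little reason to prefer a 1\% cap to a 15\% cap. However, their matching example is a coordination failure: three sellers stay off the platform, although all three joining is also an equilibrium. Their model lets the platform steer sellers to an equilibrium of its choice. This leaves open how much of the loss is caused by the fee, and how much could be avoided by coordinating sellers well. We answer this question exactly, for both Nash and correlated equilibria.

\subsection{Results and Techniques}

\paragraph{Social welfare in the best Nash equilibrium.}
At $\alpha=0$ the welfare is an exact potential for the sellers' game, and everyone joining is an equilibrium. One might expect a nearly efficient equilibrium to survive a small fee. In Section~\ref{sec:nash} we show that it need not.

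\begin{customthm}{1}[Informal Version of Theorem~\ref{thm:pos}]
For every fee $\alpha\in(0,1)$, there are markets in which every Platform Equilibrium, pure or mixed, attains at most a $\frac{1-\alpha}{2-\alpha}+o(1)$ fraction of the optimal welfare. The price of stability thus jumps from $1$ at $\alpha=0$ to more than $2$ at every positive fee.
\end{customthm}

The market consists of many copies of a coordination problem, together with a group of agents that we call the controller. The controller's share of the welfare is negligible, yet it destroys the good equilibrium of every copy. It is built on one observation. A seller's commission depends on her price, and her price can be lowered by a rival who never takes her buyer. So one seller can change another's incentives without any effect on her own. We use this to run logical circuits inside a matching market. The circuit finds the first copy in which anyone joins and gives that copy outside offers, which make its sellers leave.

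\paragraph{Social welfare with correlated decisions.}
In Section~\ref{sec:corr} we let a mediator, such as the platform or a sellers' association, privately advise each seller whether to join. The advice is not binding, and it involves no subsidy and no change in the fee.

\begin{customthm}{2}[Informal Version of Theorems~\ref{thm:main} and~\ref{thm:tight}]
For every market and every fee $\alpha$, there is a correlated equilibrium in which the expected utility of buyers and sellers, net of fees, is at least a $1-\alpha$ fraction of the optimal welfare. The fraction $1-\alpha$ cannot be improved, even if the fees are counted as welfare.
\end{customthm}

In other words, the fees paid and the welfare lost \emph{together} amount to at most an $\alpha$-fraction of the optimum. Table~\ref{tab:numbers} compares the guarantees.

The usual way to find a good equilibrium is to maximize a potential function. This is not available here, since the game can have no pure equilibrium. We show that for correlated play it suffices to have a function that bounds the gains from deviating \emph{away from one fixed profile}. We call such a function an \emph{anchored potential}. Every finite game with an anchored potential has a coarse correlated equilibrium whose expected potential is at least that of the anchor (Corollary~\ref{cor:exist}).

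\begin{table}[t]
\centering
\begin{tabular}{lcccc}
\toprule
Guaranteed fraction of optimal welfare & & $\alpha=1\%$ & $\alpha=15\%$ & $\alpha=30\%$\\
\midrule
Worst Nash equilibrium \citep{EMP} & $\frac{1-\alpha}{2-\alpha}$ & 0.497 & 0.459 & 0.412\\[3pt]
Best Nash equilibrium (Theorem~\ref{thm:pos}) & $\frac{1-\alpha}{2-\alpha}$ & 0.497 & 0.459 & 0.412\\[3pt]
Best correlated equilibrium (Theorem~\ref{thm:main}) & $1-\alpha$ & 0.990 & 0.850 & 0.700\\
\bottomrule
\end{tabular}
\caption{Welfare guarantees at a fixed fee. All three are tight. The last also holds net of fees.}
\label{tab:numbers}
\end{table}

\paragraph{Learning and computation.}
The good correlated equilibrium can be learned without anyone knowing the buyers' values. Each seller needs only her own prices on and off the platform, and a random clock shared with the other sellers.

\begin{customthm}{3}[Informal Version of Theorems~\ref{thm:hard} and~\ref{thm:main}]
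With $m$ sellers, a no-regret rule attains the guarantee of Theorem~2, up to error $\eta$, in $O(m/\eta^3)$ rounds. In contrast, it is NP-hard to distinguish markets that have a nearly efficient Nash equilibrium from markets in which every Nash equilibrium is close to the worst-case bound.
\end{customthm}

\paragraph{Generalizations.}
Section~\ref{sec:gen} extends the positive result to gross-substitutes buyers, production costs, multiple platforms and private information. It also applies the method to weighted network design, a standard class of games with no potential.

\subsection{Related Work}

The closest work is \citet{EMP}, which introduces the model on the buyer-seller networks of \citet{kranton}. We use their upper bound, and the rings in our construction are longer versions of their three-seller example. \citet{disrupting} study a platform that chooses which links to add. \citet{banerjee} and \citet{birge} study revenue-maximizing platforms in bipartite markets without off-platform trade. \citet{gomes} derive optimal commission caps in a model with price parity. None of these works bounds the best equilibrium of the joining game.

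The price of stability and the potential method for bounding it are developed by \citet{anshelevich}. \citet{christodoulou} point out that this is the only general technique known for upper bounds, and that it applies only to potential games. \citet{jinlu} show that the prices of stability and anarchy coincide for first-price auctions. \citet{balcan} show that small perturbations can lead best-response dynamics in potential games far from a good state. Our lower bound has a similar flavor, but it concerns all equilibria. Simulating circuits with mixed strategies is a standard idea \citep{dgp}. The difficulty here is to do so with payoffs that come from a single matching market, and at negligible cost in welfare.

Correlated equilibrium is due to \citet{aumann}, and \citet{ashlagi} study how much it can improve on the best Nash equilibrium. Our algorithm modifies the regret matching of \citet{hartmascolell}. The existence proofs of \citet{hartschmeidler} and \citet{papa} turn deviation weights into a Markov chain for each player and use its stationary distribution. We instead start the chains at the anchor and stop them all at one random time, which is what yields a welfare guarantee. \citet{morrisui} also use potentials that are defined relative to a reference profile, in order to study robustness to incomplete information. \citet{jiang} ask for natural dynamics that reach optimal correlated equilibria, and \citet{barman} show that in general games it is NP-hard even to improve on the worst coarse correlated equilibrium.

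\section{Preliminaries}

A market has a set $B$ of unit-demand buyers and a set $S$ of $m$ sellers with one item each. Buyer $i$ has value $v_{ij}\ge0$ for the item of seller $j$. A bipartite graph $G$ of \emph{links} records who can trade off the platform. We call a pair with positive value that is not a link a \emph{platform edge}. When the set $P\subseteq S$ joins the platform, a pair is \emph{available} if it is a link or its seller is in $P$.

For $Q\subseteq S$, let $W(Q,P)$ be the maximum value of a matching of available pairs that uses only sellers in $Q$. The \emph{social welfare} is $W(P)=W(S,P)$, and the \emph{optimal welfare} is $W^\star=W(S)$. We use two standard facts.

\begin{theorem}[\citealp{gul}; see also \citealp{lehmann}]\label{thm:gs}
For every $P$, competitive equilibria exist and have welfare $W(P)$. The maximum competitive price of seller $j$ is
\[ p_j(P)=W(S,P)-W(S\setminus\{j\},P), \]
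and the function $Q\mapsto W(Q,P)$ is submodular. The same holds when buyers have monotone gross-substitutes valuations and $W(Q,P)$ is the value of the best allocation.
\end{theorem}

A \emph{cover} gives each agent a weight $y\ge0$ so that $y(i)+y(j)\ge v_{ij}$ for every available pair. By linear programming duality, the maximum value of a matching equals the minimum total weight of a cover.

\subsection{Platform Equilibrium}

Fix a fee $\alpha\in[0,1)$. The utility of seller $j$ is $u_j(P)=(1-\alpha)p_j(P)$ if $j\in P$, and $u_j(P)=p_j(P)$ otherwise. Write $p_j^\on=p_j(P\cup\{j\})$ and $p_j^\off=p_j(P\setminus\{j\})$. Her \emph{gain} from joining is
\begin{equation}\label{eq:gain}
\phi_j(P)=(1-\alpha)p_j^\on-p_j^\off=W(P\cup\{j\})-W(P\setminus\{j\})-\alpha p_j^\on .
\end{equation}
The second equality holds because $W(S\setminus\{j\},P)$ does not depend on whether $j$ joins. The total utility of buyers and sellers, or \emph{net surplus}, is $U(P)=W(P)-\alpha\sum_{j\in P}p_j(P)$.

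\begin{definition}
A distribution over sets $P$ is a \emph{correlated Platform Equilibrium} if, for every seller $j$,
\[ \E\big[\mathbf 1\{j\in P\}\,\phi_j(P)\big]\ge0\qquad\text{and}\qquad \E\big[\mathbf 1\{j\notin P\}\,\phi_j(P)\big]\le0 . \]
It is a \emph{Platform Equilibrium} if, in addition, sellers join independently. We then denote it by the vector $\x$ of their joining probabilities.
\end{definition}

The two inequalities say that a seller who learns only her own recommended action wants to follow it.

\subsection{Measuring the Effect of a Fee on Social Welfare}

\begin{definition}
The \emph{price of stability} at fee $\alpha$ is the supremum, over markets, of the ratio of $W^\star$ to the largest expected welfare of a Platform Equilibrium. The \emph{correlated price of stability} is defined in the same way from correlated Platform Equilibria.
\end{definition}

Using the smallest expected welfare instead gives the price of anarchy, for which the following is known.

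\begin{theorem}[\citealp{EMP}, Theorem~5.2]\label{thm:emp}
At fee $\alpha\in[0,1)$, every Platform Equilibrium has expected welfare at least $\frac{1-\alpha}{2-\alpha}W^\star$.
\end{theorem}

\section{Market Efficiency in the Best Nash Equilibrium}\label{sec:nash}

In this section we show that Theorem~\ref{thm:emp} cannot be improved by any choice of equilibrium. As in that theorem, the fee is fixed, and our market depends on it.

\begin{theorem}\label{thm:pos}
For every $\alpha\in(0,1)$ and $\eta>0$, there is a market in which every Platform Equilibrium has expected welfare at most $\big(\frac{1-\alpha}{2-\alpha}+\eta\big)W^\star$. Hence the price of stability is exactly $\frac{2-\alpha}{1-\alpha}$.
\end{theorem}

Section~\ref{sec:control} describes the controller, Section~\ref{sec:market} builds the market, and Section~\ref{sec:analysis} analyzes its equilibria. Section~\ref{sec:hard} derives the hardness result. Throughout, pairs that we do not mention have value zero.

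\subsection{Controlling a Market through Prices}\label{sec:control}

Fix $v\ge1$ and $\rho\in(0,1)$. A \emph{core} is a market with values at most $v$ in which some disjoint seller-buyer pairs $(h,R)$ are designated as \emph{ports}. Every positive value at an agent of a port must equal $1$ and belong to a link.

A \emph{controller} for the core is a collection of \emph{cells}, arranged in four layers. It reads the behavior of core sellers and decides which ports take part in the market. Each cell contains a seller $k$. In a mixed profile $\x$, the cell is \emph{true} if $x_k=1$, \emph{false} if $x_k=0$, and \emph{undecided} otherwise. Negation exchanges true and false. There are three kinds of cells, each with a rule that we want it to obey.

\begin{itemize}
\item A \emph{test} (layer 1) is given by a set of core sellers outside the ports and a threshold $\theta\in(0,1)$. Let $q$ be the probability that some seller of the set joins. The test is true if $q>\theta$ and false if $q<\theta/2$.
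\item A \emph{clause} (layer 2 or 3) is a disjunction of literals, where a literal is a cell of an earlier layer or its negation. It is true if some literal is true, and false if all literals are false. In particular, an empty clause is false.
\item A \emph{switch} (layer 4) is attached to each port. It has a list of \emph{conditions}, which are cells of earlier layers, and it is either \emph{rare} or \emph{frequent}. It contains a further seller $\omega$, and the port is \emph{active} when $\omega$ joins. If some condition is false, then $x_\omega=0$. If all conditions are true, then $x_\omega\in[\rho/3,\rho]$ for a rare switch and $x_\omega\ge1-\rho$ for a frequent one.
\end{itemize}

The \emph{active core} at $P$ is the core with all inactive ports deleted.

\begin{lemma}\label{lem:control}
For all $\alpha\in(0,1)$, $v\ge1$ and $\rho\in(0,1)$, there is a constant $M$ such that any core can be extended to a market that implements any given controller, in the following sense.
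\begin{enumerate}
\item[(a)] For every $P$, each core seller outside the ports has the same price as in the active core. The welfare $W(P)$ is at least that of the active core, and exceeds it by at most $3M$ times the number of cells.
\item[(b)] All cells obey their rules in every mixed profile in which the sellers of the cells best respond.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:control}, and its idea is as follows. When $k$ joins, she swaps buyers with a partner and raises the welfare by a fixed amount. By Eq.~\eqref{eq:gain}, she joins when her expected price is low enough. An input to the cell is a seller who could serve one of the cell's buyers if $k$ were absent. This lowers the price of $k$. But $k$ is present, so the input is never matched there and her own incentives are unchanged.

\subsection{The Market}\label{sec:market}

Fix $\delta\in(0,\alpha/2)$, and let
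\[ v=1+\frac{1-\delta}{1-\alpha}>2,\qquad \rho=\frac{\delta}{20}. \]
Choose an integer $K$ with $4(1-\rho/3)^K\le\rho$, and let $M$ be given by Lemma~\ref{lem:control}. The size of the market is governed by an integer $\ell\ge2$, which we choose last.

\paragraph{Rings.}
There is one \emph{ring} for each point $t$ of the grid $\{1,\dots,\ell\}^{2K}$. We write $N=\ell^{2K}$ for their number and order them arbitrarily. Ring $t$ has a seller $s_{t,i}$ and a buyer $b_{t,i}$ at each \emph{position} $i\in\{1,\dots,\ell\}$, with positions taken modulo $\ell$. Seller $s_{t,i}$ has a link of value $1$ to $b_{t,i}$ and a platform edge of value $v$ to $b_{t,i+1}$.

On its own, a ring has a good equilibrium in which everyone joins, and a bad one in which no one does. We will see that the good one disappears if all sellers \emph{and} all buyers of the ring receive outside offers of value $1$. A separate switch for every offer would add too much welfare, so rings must share their switches. This is delicate, because offers to one side only can make a ring's sellers join.

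\paragraph{Ports.}
A \emph{line} is a set of $\ell$ grid points that differ in only one coordinate. It is a \emph{seller line} if that coordinate is among the first $K$, and a \emph{buyer line} otherwise. Two distinct rings share at most one line. There are three kinds of ports, and all pairs listed below are links of value $1$.
\begin{itemize}
\item For each position $i$ there is a \emph{master} $(h_i^\star,R_i^\star)$.
\item For each position $i$ and each line $\lambda$ there is a \emph{gate} $(h,R)$, in which $h$ is linked to $R$. If $\lambda$ is a seller line, then $h$ is linked to $R_i^\star$, and $R$ is linked to $s_{t,i}$ for all $t\in\lambda$. If $\lambda$ is a buyer line, then $R$ is linked to $h_i^\star$, and $h$ is linked to $b_{t,i}$ for all $t\in\lambda$.
\item For each ring $t$ there is an \emph{igniter}. Its seller is linked to $b_{t,1}$, and its buyer has no links in the core.
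\end{itemize}

\paragraph{Controller.}
Each ring $t$ has three tests on its set of sellers, $\cell{lo}(t)$, $\cell{mid}(t)$ and $\cell{hi}(t)$, with thresholds $\rho/9$, $\rho/3$ and $\rho$. The clauses are
\begin{align*}
\cell{skip}(t)&=\neg\cell{mid}(t)\vee\bigvee_{t'<t}\cell{mid}(t'), &
\cell{select}(\lambda)&=\bigvee_{t\in\lambda}\neg\cell{skip}(t),\\
\cell{ignite}(t)&=\bigvee_{t'<t}\cell{mid}(t'), &
\cell{safe}(t)&=\neg\cell{lo}(t)\vee\cell{hi}(t).
\end{align*}
Each gate on line $\lambda$ has a rare switch with condition $\cell{select}(\lambda)$. The igniter of ring $t$ has a frequent switch with condition $\cell{ignite}(t)$. Each master has a frequent switch whose conditions are $\cell{safe}(t)$ for all rings $t$. There are at most $(8+4K)N$ cells in total, since there are $2KN/\ell$ lines and $2KN$ gates.

The controller targets the first ring whose $\cell{mid}$ test is true. The target lies on all $2K$ selected lines, so it is very likely to be reached even though gates are rare. Any other ring lies on at most one selected line, so it is unlikely to be disturbed. The masters make offers to the two sides arrive together, and they shut down while the target is ambiguous. The igniters make all later rings join, which keeps them from using up the offers.

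\subsection{Every Equilibrium Is Inefficient}\label{sec:analysis}

We first remove the gates from the picture. Suppose master $i$ is active. We say that $R_i^\star$ makes an \emph{offer} to $s_{t,i}$ if position $i$ has an active gate on some seller line through $t$. Likewise, $h_i^\star$ makes an offer to $b_{t,i}$ if position $i$ has an active gate on some buyer line through $t$. The \emph{reduced market} consists of the rings, the active igniters and the active masters, with a link of value $1$ for each offer. An offer is \emph{exclusive} if the agent making it makes no other offer.

\begin{lemma}\label{lem:reduce}
For every $P$, each ring seller has the same price as in the reduced market.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:control}(a) it suffices to consider the active core. In a matching, the edges at an active gate have total value $2$ if one of its agents is matched to a master and the other to a ring. Otherwise they have total value at most $1$, and we may match the gate's agents to each other at no loss. So each active gate contributes $1$, plus another $1$ if it carries an offer that is used. Conversely, any matching of the reduced market can be routed through the gates, since each gate serves a single agent of a single master. Hence the welfare of the active core equals that of the reduced market plus the number of active gates. The same is true after deleting a ring seller.
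\end{proof}

\begin{lemma}\label{lem:gains}
Consider the reduced market, possibly with some offers deleted, and let $s=s_{t,i}$.
\begin{enumerate}
\item[(a)] The gain of $s$ lies in $[-\delta,2]$.
\item[(b)] Suppose $s$ has no offer. If $s_{t,i-1}$ joins, or if $i=1$ and the igniter of $t$ is active, then the gain of $s$ is at least $1-\delta$.
\item[(c)] If $s$ and $b_{t,i+1}$ both have exclusive offers, then the gain of $s$ is $-\delta$.
\item[(d)] Suppose that no other seller of ring $t$ joins and that the igniter of $t$ is inactive. Suppose also that at each of the positions $i$ and $i+1$, either neither agent has an offer or both have exclusive offers. Then the gain of $s$ is $-\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Recall that $(1-\alpha)(v-1)=1-\delta$.

(a) All links of $s$ have value $1$, so $p_s^\off\le1$. All other edges at $b_{t,i+1}$ have value $1$, so matching $s$ to this buyer shows that $p_s^\on\ge v-1$. Also $p_s^\on\le v$, and $(1-\alpha)v\le2$.

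(b) It suffices to show $p^\off_s=0$. Off the platform, $s$ can only be matched to $b_{t,i}$. If $s_{t,i-1}$ joins, no optimal matching uses this pair, since giving $b_{t,i}$ to $s_{t,i-1}$ gains $v>2$ and loses at most $2$. If $i=1$ and the igniter is active, its seller can replace $s$ at no loss.

(c) Without $s$, the buyer making the offer to $s$ is unmatched, so $p_s^\off=1$. Now let $s$ join and take an optimal matching. If $s$ is matched to $b_{t,i+1}$, the seller making the offer to $b_{t,i+1}$ can replace her at a loss of $v-1$. Otherwise deleting $s$ loses at most $1$. With (a), this gives $p_s^\on=v-1$.

(d) The agents at positions $i$ and $i+1$, with those making offers to them, have no available edge to the rest of the market. Let $c$ be the number of these two positions that have offers. This part of the market has welfare $1+c$ without $s$, welfare $2+c$ if $s$ stays off, and welfare $v+c$ if $s$ joins. So $p_s^\off=1$ and $p_s^\on=v-1$.
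\end{proof}

\begin{proposition}\label{prop:dead}
In every Platform Equilibrium of this market, no ring seller joins with positive probability.
\end{proposition}
\begin{proof}
Fix an equilibrium, and let $q_t$ be the probability that some seller of ring $t$ joins. Suppose for contradiction that some $q_t$ is positive, and let $t$ be the first such ring. All tests of earlier rings are false. Therefore the igniters of $t$ and of earlier rings are never active.

Fix a seller $s=s_{t,i}$. We show that her gain equals $-\delta$ with probability at least $1-3\rho$ over the choices of the others. By Lemma~\ref{lem:gains}(a), her expected gain is then at most $-\delta+9\rho<0$, so she does not join. As $i$ is arbitrary, this contradicts $q_t>0$.

\medskip
\noindent\textbf{Case 1:} $\cell{mid}(t)$ is not true. Then $q_t\le\rho/3$.

Suppose first that $\cell{mid}(t')$ is undecided for some ring $t'$. Then $q_{t'}\in[\rho/6,\rho/3]$, so $\cell{lo}(t')$ is true and $\cell{hi}(t')$ is false. Thus $\cell{safe}(t')$ is false, no master is ever active, and there are no offers.

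Suppose instead that no $\cell{mid}$ test is undecided. Let $t'\neq t$ be the first ring whose $\cell{mid}$ test is true, if there is one. Then $\cell{select}(\lambda)$ is true for the lines through $t'$ and false for all other lines. At most one line through $t'$ contains $t$, and its gates are rare. So with probability at least $1-2\rho$, no agent of ring $t$ at position $i$ or $i+1$ has an offer.

In both situations, Lemma~\ref{lem:gains}(d) applies with probability at least $1-3\rho$.

\medskip
\noindent\textbf{Case 2:} $\cell{mid}(t)$ is true. Then $\cell{select}(\lambda)$ is true for the lines through $t$ and false for all other lines, and $\cell{ignite}(t')$ is true for all $t'>t$.

\emph{All sellers of later rings join with probability one.} Let $t'>t$. Each seller of ring $t'$ has an offer with probability at most $\rho$, and the ring's igniter is active with probability at least $1-\rho$. By Lemma~\ref{lem:gains}(a) and (b), the expected gain of $s_{t',1}$ is at least $1-\delta-2\rho>0$, so she joins. The same bound then applies to $s_{t',2}$, and so on around the ring.

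\emph{Offers to rings other than $t$ can be deleted without changing the prices in ring $t$.} For each later ring, give weight $1$ to the sellers and $v-1>1$ to the buyers. An earlier ring lies on at most one line through $t$, so it has offers on at most one side. Give weight $1$ to the agents on that side, or to its sellers if it has no offers, and weight $0$ to the rest. In both cases the weights cover every available edge that touches the ring, and they sum to the value of a matching inside the ring. So deleting the offers to these rings does not change the welfare. This holds whether $s$ joins, stays off or is deleted. We may therefore treat all offers to ring $t$ as exclusive.

\emph{Seller $s$ prefers to stay off.} Let $\mathcal E$ be the event that each of the positions $i$ and $i+1$ has an active gate on a seller line through $t$ and an active gate on a buyer line through $t$. Sellers randomize independently, so $\mathcal E$ fails with probability at most $4(1-\rho/3)^K\le\rho$. On $\mathcal E$, at each of these two positions, both agents have offers if the master is active, and neither has one otherwise.

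If $q_t\le\rho$, then Lemma~\ref{lem:gains}(d) applies with probability at least $1-2\rho$. If $q_t>\rho$, then $\cell{hi}$ is true for $t$ and for all later rings, and $\cell{lo}$ is false for all earlier rings. So every $\cell{safe}$ clause is true, and each master is active with probability at least $1-\rho$. Then Lemma~\ref{lem:gains}(c) applies with probability at least $1-3\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
If no ring seller joins, every available edge of the core has value $1$. The welfare of the active core is then at most $\ell N$ plus the number of ports. By Proposition~\ref{prop:dead} and Lemma~\ref{lem:control}(a), every equilibrium has welfare at most $\ell N+(3M+1)(8+4K)N$. On the other hand, $W^\star\ge v\ell N$. Since $M$ and $K$ do not depend on $\ell$, the ratio of these bounds tends to $1/v=\frac{1-\alpha}{2-\alpha-\delta}$ as $\ell\to\infty$. Taking $\delta$ small and then $\ell$ large proves the first claim. Theorem~\ref{thm:emp} gives the matching upper bound on the price of stability.
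\end{proof}

\subsection{Hardness of Recognizing Good Equilibria}\label{sec:hard}

\begin{theorem}\label{thm:hard}
Fix a rational $\alpha\in(0,1)$ and $\eta>0$. It is NP-hard to distinguish markets that have a Platform Equilibrium with expected welfare at least $(1-\eta)W^\star$ from markets in which every Platform Equilibrium has expected welfare at most $\big(\frac{1-\alpha}{2-\alpha}+\eta\big)W^\star$.
\end{theorem}
\begin{proof}
We reduce from 3SAT. For each variable, add to the market above a ring that is linked to no port, and a test on this ring with threshold $\rho$. Add a clause cell for each clause of the formula, and a cell $\cell{fail}$ that is the disjunction of their negations. Make $\cell{fail}$ one more condition of every master. Fix a small rational $\delta$, and let $\ell$ be a large constant times the length of the formula. The market has polynomial size, and the additions contribute only $O(N)$ to the welfare.

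In any equilibrium, a variable's ring with $q\le\rho$ has $q=0$, by Lemma~\ref{lem:gains}(a) and (d). So every variable's test is true or false. If the formula is unsatisfiable, $\cell{fail}$ is therefore true, and the proof of Proposition~\ref{prop:dead} applies unchanged.

If the formula is satisfiable, fix a satisfying assignment. Let all sellers of the original rings and of the true variables' rings join, and let those of the false variables' rings stay off. Let the remaining sellers play a Nash equilibrium of the finite game that this induces. Then $\cell{fail}$ is false, so there are no offers. By Lemma~\ref{lem:gains}(b) and (d), the ring sellers also best respond. This equilibrium has welfare at least $v\ell N$, while $W^\star\le v\ell N+O(N)$ by Lemma~\ref{lem:control}(a).
\end{proof}

\section{Main Positive Result: Market Efficiency with Correlated Decisions}\label{sec:corr}

We now show that correlation removes the loss found in Section~\ref{sec:nash}. Section~\ref{sec:anchor} develops a method for general games, Section~\ref{sec:bound} applies it to platforms, and Section~\ref{sec:tight} shows that the resulting bound is tight.

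\subsection{Anchored Potentials}\label{sec:anchor}

Consider a finite game in which player $j$ has action set $\mathcal A_j$ and utility $u_j$. We extend functions of action profiles to mixed strategies by taking expectations. A distribution over profiles $a$ is a \emph{coarse correlated equilibrium} if $\E[u_j(a)]\ge\E[u_j(b,a_{-j})]$ for all $j$ and all $b\in\mathcal A_j$.

\begin{definition}\label{def:anchor}
A function $\Psi$ on action profiles is an \emph{anchored potential} with anchor $a^\star$ if, for all $j$, $b\in\mathcal A_j$ and $a_{-j}$,
\[ u_j(b,a_{-j})-u_j(a_j^\star,a_{-j})\ \le\ \Psi(b,a_{-j})-\Psi(a_j^\star,a_{-j}). \]
\end{definition}

An exact potential satisfies this with equality for every anchor. Here we ask for one inequality and one anchor. A player who returns to her anchor action may lower $\Psi$ while improving her utility, so best responses can cycle.

Algorithm~\ref{alg} is a learning rule for repeated play. Player $j$'s \emph{regret} $\Reg_j(b)$ for action $b$ is the sum of $u_j(b,a_{-j})-u_j(a)$ over the profiles $a$ played so far. We write $y^+=\max\{y,0\}$.

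\begin{algorithm}[h]
In each of $T$ rounds:
\begin{enumerate}
\item A time $\tau$, common to all players, is drawn from the exponential distribution with rate $\nu$.
\item Player $j$ computes $z_j=\sum_b\Reg_j(b)^+$ and the mixed strategy $\sigma_j(b)=\Reg_j(b)^+/z_j$. If $z_j=0$, she sets $\sigma_j=a_j^\star$.
\item Independently of the others, player $j$ plays $a_j^\star$ with probability $e^{-z_j\tau}$, and otherwise draws an action from $\sigma_j$.
\end{enumerate}
\caption{Anchored regret matching.}\label{alg}
\end{algorithm}

One can picture each round as starting from the anchor. Every player leaves it at a rate equal to her total positive regret, and the process is stopped at the common time $\tau$.

\begin{theorem}\label{thm:learn}
Suppose each player's utilities lie in an interval of length $\Gamma>0$. Let $D=\sum_j|\mathcal A_j|$, let $T\ge D$, and set $\nu=\Gamma D^{2/3}T^{1/3}$ and $\xi=\Gamma(D/T)^{1/3}$.
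\begin{enumerate}
\item[(a)] A player who follows Algorithm~\ref{alg} has $\E[\max_b\Reg_j(b)]\le2\xi T$ after $T$ rounds, however the others play.
\item[(b)] If all players follow it and $\Psi$ is an anchored potential with anchor $a^\star$, then the profiles $a^1,\dots,a^T$ that are played satisfy
\[ \frac1T\sum_{n=1}^T\E[\Psi(a^n)]\ge\Psi(a^\star)-\xi/2. \]
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\Phi_j=\frac12\sum_b(\Reg_j(b)^+)^2$, and fix the history before some round. Since $((y+w)^+)^2\le(y^++w)^2$, playing the profile $a$ increases $\Phi_j$ by at most
\[ z_j\big(u_j(\sigma_j,a_{-j})-u_j(a)\big)+\tfrac12|\mathcal A_j|\Gamma^2 . \]
Given $\tau$, player $j$ uses the mixed strategy $x_j(\tau)=e^{-z_j\tau}a_j^\star+(1-e^{-z_j\tau})\sigma_j$. So given $\tau$ and $a_{-j}$, the expected increase is at most
\begin{equation}\label{eq:drift}
z_je^{-z_j\tau}\big(u_j(\sigma_j,a_{-j})-u_j(a_j^\star,a_{-j})\big)+\tfrac12|\mathcal A_j|\Gamma^2 .
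\end{equation}

(a) We have $\E[z_je^{-z_j\tau}]=z_j\nu/(z_j+\nu)\le\nu$, and $D\Gamma\le\nu$ because $T\ge D$. By Eq.~\eqref{eq:drift}, $\E[\Phi_j]$ grows by at most $\frac32\Gamma\nu$ per round. Hence after $T$ rounds,
\[ \E[\max_b\Reg_j(b)]\le\sqrt{2\E[\Phi_j]}\le\sqrt{3\Gamma\nu T}=\sqrt3\,\xi T. \]

(b) Let $f(\tau)=\Psi(x_1(\tau),x_2(\tau),\dots)$ be the expected potential given $\tau$, so that $f(0)=\Psi(a^\star)$. By multilinearity,
\[ f'(\tau)=\sum_jz_je^{-z_j\tau}\Big(\Psi\big(\sigma_j,x_{-j}(\tau)\big)-\Psi\big(a_j^\star,x_{-j}(\tau)\big)\Big). \]
Eq.~\eqref{eq:drift} compares utilities only with the anchor action, so Definition~\ref{def:anchor} applies to it. Summing over players, the expected increase of $\sum_j\Phi_j$ given $\tau$ is at most $f'(\tau)+\frac12D\Gamma^2$. Integration by parts gives
\[ \E[f'(\tau)]=\int_0^\infty\nu e^{-\nu\tau}f'(\tau)\,d\tau=\nu\big(\E[f(\tau)]-\Psi(a^\star)\big). \]
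The quantity $\sum_j\Phi_j$ starts at zero and is never negative. Summing over rounds, we get
\[ 0\le\nu\sum_{n=1}^T\big(\E[\Psi(a^n)]-\Psi(a^\star)\big)+\tfrac12TD\Gamma^2 . \]
Dividing by $\nu T$ and using $D\Gamma^2/\nu=\xi$ completes the proof.
\end{proof}

\begin{corollary}\label{cor:exist}
A finite game with an anchored potential $\Psi$ and anchor $a^\star$ has a coarse correlated equilibrium with $\E[\Psi]\ge\Psi(a^\star)$.
\end{corollary}
\begin{proof}
Consider the distribution of the profile played in a uniformly random round. By Theorem~\ref{thm:learn}, it violates each equilibrium constraint by at most $2\xi$ and has $\E[\Psi]\ge\Psi(a^\star)-\xi/2$. Let $T\to\infty$ and take a limit point.
\end{proof}

\subsection{Correlated Equilibrium Bound}\label{sec:bound}

Let $H(P)=W(P,S)$ be the welfare that the sellers in $P$ could create on the platform if all other sellers were absent. Define
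\[ \Psi(P)=W(P)-\alpha H(P). \]

\begin{lemma}\label{lem:psi}
The function $\Psi$ is an anchored potential for the platform game, with everyone joining as its anchor. Moreover, $\Psi(S)=(1-\alpha)W^\star$, and $U(P)\ge\Psi(P)$ for every $P$.
\end{lemma}
\begin{proof}
Let $j\in P$. For $Q\subseteq P$ we have $W(Q,P)=H(Q)$. By the submodularity in Theorem~\ref{thm:gs},
\begin{equation}\label{eq:price}
p_j(P)=W(S,P)-W(S\setminus\{j\},P)\le H(P)-H(P\setminus\{j\}).
\end{equation}
The only deviation from the anchor action is to leave. By Eqs.~\eqref{eq:gain} and~\eqref{eq:price},
\[ u_j(P\setminus\{j\})-u_j(P)=W(P\setminus\{j\})-W(P)+\alpha p_j(P)\le\Psi(P\setminus\{j\})-\Psi(P). \]
So $\Psi$ is an anchored potential, and $H(S)=W^\star$ gives the value of $\Psi(S)$. Finally, $H$ is submodular with $H(\emptyset)=0$, so the right-hand sides of Eq.~\eqref{eq:price} sum over $j\in P$ to at most $H(P)$. Hence $U(P)\ge W(P)-\alpha H(P)$.
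\end{proof}

\begin{theorem}\label{thm:main}
For every market and every fee $\alpha\in[0,1)$, there is a correlated Platform Equilibrium with
\[ \E[W(P)]\ \ge\ \E[U(P)]\ \ge\ (1-\alpha)W^\star . \]
Moreover, let $\eta\in(0,1)$, and let sellers follow Algorithm~\ref{alg} for $T\ge16m/\eta^3$ rounds, with joining as the anchor action and $\Gamma=W^\star$. Then the play in a uniformly random round violates each equilibrium constraint by at most $\eta W^\star$, and its expected net surplus is at least $(1-\alpha-\eta)W^\star$.
\end{theorem}
\begin{proof}
In the platform game, a seller's gain from always joining is $\E[\mathbf 1\{j\notin P\}\phi_j(P)]$, and her gain from never joining is $-\E[\mathbf 1\{j\in P\}\phi_j(P)]$. So coarse correlated equilibria are exactly the correlated Platform Equilibria. The first claim follows from Lemma~\ref{lem:psi} and Corollary~\ref{cor:exist}. For the second, utilities lie in $[0,W^\star]$ and $D=2m$, so $2\xi\le\eta W^\star$ in Theorem~\ref{thm:learn}.
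\end{proof}

The theorem can be used in two ways. Sellers can run the rule themselves, using only their own two prices, the clock $\tau$ and a common scale $\Gamma$. Each then does nearly as well as by always or never joining, whatever the others do. Alternatively, a mediator can simulate the rule, which takes $O(m)$ matching computations per round. The mediator picks a random round and tells each seller only her own action. In this use, neither the round nor $\tau$ is revealed.

The theorem holds at every fee. So under a cap $\bar\alpha$, sellers who coordinate in this way secure a net surplus of $(1-\bar\alpha)W^\star$, whichever fee the platform chooses. For comparison, the guarantee on net surplus in \citet[Corollary~5.3]{EMP} is $\frac{(1-\alpha)^2}{2-\alpha}$, which is 29\% at a 30\% fee.

\subsection{Tight Instance}\label{sec:tight}

\begin{theorem}\label{thm:tight}
For every $\alpha\in(0,1)$, the correlated price of stability is exactly $\frac1{1-\alpha}$.
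\end{theorem}
\begin{proof}
The upper bound is Theorem~\ref{thm:main}. For the lower bound, take one seller with a link of value $1$ and a platform edge of value $w\in(1,\frac1{1-\alpha})$. Joining is strictly dominated, so every correlated equilibrium has welfare $1$, while $W^\star=w$. Let $w$ tend to $\frac1{1-\alpha}$.
\end{proof}

\section{Generalizations}\label{sec:gen}

We now apply Corollary~\ref{cor:exist} in richer settings. In each of them, Theorem~\ref{thm:learn} also shows how to learn the equilibrium.

\subsection{Gross Substitutes, Production Costs and Multiple Platforms}

Let buyers have monotone gross-substitutes valuations, and let seller $j$ have production cost $c_j\ge0$. Each seller chooses an option $a_j$ from a finite set, such as the set of platforms to join. Her option determines which buyers she can reach. Let $W(Q,a)$ be the largest total value minus cost that can be obtained from the sellers in $Q$.

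As in \citet{EMP}, we represent each cost by a dummy buyer with value $c_j$ for item $j$ alone. Theorem~\ref{thm:gs} then shows that $W(\cdot,a)$ is submodular, and that the maximum price of item $j$ is $c_j+\pi_j(a)$, where $\pi_j(a)=W(S,a)-W(S\setminus\{j\},a)$. Seller $j$'s utility is $\pi_j(a)$ minus her fees. The fees may depend on the whole profile. We assume only that they lie between zero and $\alpha$ times her price, and that each seller has a \emph{free} option at which they are always zero.

\begin{theorem}\label{thm:general}
Take any profile $\bar a$, and any allocation that is feasible under $\bar a$, with total value $V$ and total cost $C$. There is a coarse correlated equilibrium with $\E[W(S,a)]\ge(1-\alpha)V-C$.
\end{theorem}
\begin{proof}
Let $S_0$ be the set of sellers who sell in the allocation. Let $a_j^\star=\bar a_j$ for $j\in S_0$, and let $a_j^\star$ be the free option for all other sellers. Define
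\[ H(Q)=W(Q,a^\star)+\sum_{j\in Q}c_j,\qquad Q(a)=\{j\in S_0:a_j=a_j^\star\},\qquad \Psi(a)=W(S,a)-\alpha H(Q(a)). \]
Suppose $a_j=a_j^\star$ and seller $j$ deviates. Her utility rises by at most the change in $W(S,\cdot)$ plus the fees she pays at $a$. If $j\notin S_0$, these fees are zero and $Q(a)$ does not change. If $j\in S_0$, she leaves $Q(a)$, and by submodularity her fees are at most
\[ \alpha\big(c_j+\pi_j(a)\big)\le\alpha\big(H(Q(a))-H(Q(a)\setminus\{j\})\big). \]
So $\Psi$ is an anchored potential. We have $\Psi(a)\le W(S,a)$ for every $a$, and
\[ \Psi(a^\star)\ge(1-\alpha)W(S_0,a^\star)-\alpha C\ge(1-\alpha)V-C. \]
Corollary~\ref{cor:exist} completes the proof.
\end{proof}

For an optimal allocation, the guarantee is $(1-\alpha)W^\star-\alpha C$. The corresponding guarantee of \citet[Theorem~6.2]{EMP} for Nash equilibria with unit-demand buyers is smaller by a factor of at least $2-\alpha$, whenever it is positive.

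\subsection{Sellers with Private Information}

Return to one platform and zero costs. Let the values and links depend on a random state with an arbitrary finite distribution, and let each seller see a private signal before she decides. Treat each pair of a seller and a signal as a separate player. Her utility is the seller's expected utility, counting only the states in which that signal is seen.

Such a player's action matters only in those states. So by linearity, the expectation of $\Psi$ over states is an anchored potential for this game, with joining as every anchor action. The game therefore has a correlated equilibrium with expected net surplus at least $(1-\alpha)\E[W^\star]$. The mediator recommends an action for each signal and does not need to observe the signals.

\subsection{Beyond Platforms: Weighted Network Design}

In a weighted network design game, player $j$ has weight $w_j\ge1$ and chooses a path between her two terminals. The cost $c_e$ of each edge is split among its users in proportion to their weights. \citet{chen} show that pure equilibria need not exist, and they use a logarithmic potential to obtain \emph{approximate} pure equilibria of low cost. Anchoring a similar potential gives an exact equilibrium of the coarse correlated kind.

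\begin{theorem}
Every weighted network design game has a coarse correlated equilibrium whose expected cost is at most $2+\ln\sum_jw_j$ times the optimum.
\end{theorem}
\begin{proof}
Let $a^\star$ be an optimal profile, and let $E^\star$ be its set of edges. Let $y_e(a)$ be the total weight of the players who use $e$ in both $a^\star$ and $a$. With $g(0)=0$ and $g(y)=1+\ln y$ for $y\ge1$, define
\[ \Theta(a)=\sum_{e\in E^\star}c_e\big(1+g(y_e(a))\big)+\sum_{e\notin E^\star\text{ used in }a}c_e . \]
Suppose player $j$ deviates from $a_j^\star$. On each edge that she leaves, she saves at most $c_ew_j/y_e\le c_e(g(y_e)-g(y_e-w_j))$, which is the drop in that edge's term. On an edge that she enters, the term rises only if the edge is outside $E^\star$ and she is its only user. She then pays all of $c_e$. So $-\Theta$ is an anchored potential. Since $\Theta(a)$ is at least the cost of $a$, and $\Theta(a^\star)$ is at most $2+\ln\sum_jw_j$ times the optimum, Corollary~\ref{cor:exist} applies.
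\end{proof}

\section{Conclusion and Future Directions}

The welfare cost of a commission depends on how sellers coordinate. If they decide independently, even the best equilibrium can lose a factor of $\frac{2-\alpha}{1-\alpha}$, so no positive fee guarantees half of the optimal welfare. If their decisions are correlated, buyers and sellers can keep a $1-\alpha$ fraction of it after fees, and they can learn to do so. Lowering the fee thus makes the worst-case loss vanish only if sellers can also coordinate in this stronger sense. Several questions remain.

\begin{enumerate}
\item The market of Theorem~\ref{thm:pos} is tuned to the fee. Is there one market in which every equilibrium is bad for all fees in a wide interval?
\item That market is also highly structured. Which natural classes of markets always have a Nash equilibrium that loses only $O(\alpha)$?
\item A revenue-maximizing platform need not recommend the equilibrium of Theorem~\ref{thm:main}. Can a regulator who does not know the values induce it to do so?
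\item Our algorithm gives an approximate equilibrium. Can an exact one with the same guarantee be computed in polynomial time?
\end{enumerate}

\appendix

\section{Proof of Lemma~\ref{lem:control}}\label{app:control}

\subsection{Construction}

\paragraph{Constants.}
Let $A=\max\{v,4/(\alpha\rho)\}$. Each cell has a parameter $\varepsilon$, equal to $\alpha A\theta$ for a test with threshold $\theta$, and to $\alpha A/2$ for a clause or a switch. A switch has a further parameter $\kappa$, equal to $2\varepsilon/\rho$ if it is rare and to $\rho\varepsilon$ if it is frequent. In both cases $\kappa\ge2$. Define
\[ \gamma=\alpha M-\varepsilon,\qquad \beta=\frac{\kappa}{1-\alpha},\qquad r=(1-\alpha)M-1. \]
Choose $M$ so large that
\begin{equation}\label{eq:M}
(1-\alpha)M\ge6A,\qquad \gamma\ge5A\ \text{ in every cell},\qquad (1-\alpha)(\gamma-\beta)>3\ \text{ in every switch}.
\end{equation}
Since $\varepsilon\le\alpha A$, this choice depends only on $\alpha$, $v$ and $\rho$. Note that $M-\gamma\ge(1-\alpha)M>r\ge1$.

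\paragraph{Cells.}
Every cell has sellers $k,h$ and buyers $X,Y$. In a switch, $h$ is the seller of the port, and the cell also contains the seller $\omega$ and the port's buyer $R$. The values are as follows, with platform edges in brackets. All other entries are links.
\begin{center}
\begin{tabular}{c|ccc}
 & $X$ & $Y$ & $R$\\ \hline
$k$ & $M$ & $[M]$ & \\
$h$ & $M$ & $M-\gamma$ & \\
$\omega$ & $[2M-\gamma+\beta]$ & $[2M-\gamma]$ & $r$
\end{tabular}
\end{center}
The agents of a port also keep their links in the core.

\paragraph{Inputs.}
Each input of a cell is an edge to its buyer $Y$. Primes refer to the cell that the input comes from.
\begin{itemize}
\item For a test, each tested seller has a platform edge of value $2A$ to $Y$. This input is \emph{live} when that seller joins.
\item For a positive literal, $k'$ has a platform edge of value $M+A$ to $Y$. It is live when $k'$ joins.
\item For a negative literal, $h'$ has a link of value $M-\gamma'+A$ to $Y$. It is live when $k'$ does not join.
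\end{itemize}
The inputs of a switch are the \emph{negations} of its conditions. Only tests and clauses serve as inputs. All positive values of the sellers $h$ belong to links, so their actions affect no one else and we ignore them.

\subsection{Welfare Decomposes over Cells}

Fix $P$. We exhibit a matching and a cover of equal value. For a cell in layer $d$, let $\mu=(d+1)A$. Let $\chi=1$ if $k\notin P$, and $\chi=0$ otherwise.

Call a cell \emph{plain} if it is a test, a clause, or a switch with $\omega\notin P$. In a plain cell, match $\{kX,hY\}$ if $k\notin P$ and $\{kY,hX\}$ if $k\in P$. This has value $2M-\gamma\chi$, which is also the sum of the weights
\[ y(Y)=\mu,\qquad y(X)=\mu+\gamma\chi,\qquad y(k)=y(h)=M-\mu-\gamma\chi . \]
In a plain switch, also match $\omega R$, with $y(R)=r$ and $y(\omega)=0$.

In a switch with $\omega\in P$, match $\{kX,\omega Y\}$ if $k\notin P$ and $\{kY,\omega X\}$ if $k\in P$. This has value $3M-\gamma+\beta(1-\chi)$, which is also the sum of the weights
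\[ y(k)=0,\qquad y(X)=M,\qquad \big(y(Y),y(\omega)\big)=\begin{cases}(M-\gamma,\ M)&\text{if }k\notin P,\\ (M,\ M-\gamma+\beta)&\text{if }k\in P.\end{cases} \]
Here $h$ and $R$ belong to the active core.

On the active core, use an optimal matching and an optimal cover. We check that all remaining available edges are covered.
\begin{itemize}
\item \emph{Edges in the table.} These are covered by inspection, using $\beta\le\gamma$ and $r\le M-\gamma$. When $\omega\in P$, the edges $hX$, $hY$ and $\omega R$ are covered by $y(X)$, $y(Y)$ and $y(\omega)$ alone.
\item \emph{Core links at an inactive port.} These have value $1$, while $y(h)\ge M-\gamma-5A\ge1$ and $y(R)=r\ge1$.
\item \emph{Inputs.} In every cell $y(Y)\ge\mu$. This covers the inputs of a test, where $\mu=2A$. For a literal we have $\mu\ge\mu'+A$. So $y(k')+y(Y)\ge M+A$ when $k'\in P$, and $y(h')+y(Y)\ge M-\gamma'+A$ always.
\end{itemize}
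Hence the matching is optimal, and $W(P)$ is the welfare of the active core plus the values listed above. Each cell's value is at most $3M$. The same argument applies after deleting a core seller outside the ports, and the cells' values do not change. This proves part (a).

The argument also applies after deleting the seller $\omega$ of a switch. That switch is then treated as a plain cell of value $2M-\gamma\chi$, and $R$ is added to the active core.

\subsection{Tests and Clauses}

Consider the seller $k$ of a plain cell. By the decomposition, her joining raises the welfare by $\gamma$. By Eq.~\eqref{eq:gain}, her gain is
\begin{equation}\label{eq:kgain}
\phi_k=\gamma-\alpha p_k^\on=\alpha(M-p_k^\on)-\varepsilon .
\end{equation}
We compute $p_k^\on$ by deleting $k$ from the market in which she joins. Matching $hX$ and leaving everything else unchanged shows that $p_k^\on\le M$.

\emph{If no input is live, then $p_k^\on=M$.} In the cover above, set $y(h)=M$ and $y(X)=y(Y)=0$. This covers all edges of $h$, since $\gamma\ge A$. The only available inputs are negative literals with $k'\in P$. For these, $y(h')=M-\mu'\ge M-\gamma'+A$, because $\mu'\le4A$ and $\gamma'\ge5A$. So deleting $k$ loses at least $M$.

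\emph{If some input is live, then $p_k^\on\le M-A$.} Match $hX$, and match the input's seller to $Y$. We bound the loss from taking that seller out of the optimal matching. For a tested seller, it is at most $v\le A$. For $k'\in P$ it is $M$, since $h'X'$ remains. For $h'$ with $k'\notin P$ it is $M-\gamma'$, since $k'X'$ remains. In each case the input's value exceeds the loss by at least $A$.

\emph{For a test, $p_k^\on\ge M-2A$ always.} Use the cover with $y(h)=M$, $y(X)=0$ and $y(Y)=2A$.

By Eq.~\eqref{eq:kgain}, the expected gain in a test lies between $\alpha A(q-\theta)$ and $\alpha A(2q-\theta)$. So the test is true if $q>\theta$ and false if $q<\theta/2$. In a clause, a true literal is always live, which gives a gain of at least $\alpha A/2$. If all literals are false, none is ever live, and the gain is $-\varepsilon$. So tests and clauses obey their rules.

\subsection{Switches}

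\paragraph{The gain of $k$.}
When $\omega\notin P$, the analysis above applies. The gain is $-\varepsilon$ if no input is live, and at least $\alpha A/2$ otherwise.

When $\omega\in P$, seller $k$ raises the welfare by $\beta$ by joining, so $p_k^\on\ge\beta$. After deleting $k$, we can match $\{\omega Y,hX\}$, of value $3M-\gamma$. This takes $h$ out of the active core, at a loss of at most $1$. So $p_k^\on\le\beta+1$, and the gain $\beta-\alpha p_k^\on$ lies in $[\kappa-1,\kappa]\subseteq[\kappa/2,\kappa]$.

\paragraph{The gain of $\omega$.}
Adding $R$ or $h$ to the active core raises its welfare by an amount in $[0,1]$. Comparing the decompositions with and without $\omega$ therefore gives
\[ p_\omega^\off\in[r-1,r],\qquad p_\omega^\on\in\begin{cases}[M,\ M+1]&\text{if }k\notin P,\\ [M-\gamma+\beta,\ M-\gamma+\beta+1]&\text{if }k\in P.\end{cases} \]
If $k\notin P$, the gain of $\omega$ is at least $(1-\alpha)M-r=1$. If $k\in P$, it is at most $3-(1-\alpha)(\gamma-\beta)$, which is negative by Eq.~\eqref{eq:M}. So $x_k=0$ implies $x_\omega=1$, and $x_k=1$ implies $x_\omega=0$.

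\paragraph{The rule of the switch.}
If some condition is false, its input is always live. Then the gain of $k$ is positive whatever $\omega$ does, so $x_k=1$ and $x_\omega=0$.

If all conditions are true, no input is ever live. The expected gain of $k$ then lies between $-(1-x_\omega)\varepsilon+x_\omega\kappa/2$ and $-(1-x_\omega)\varepsilon+x_\omega\kappa$. If $x_\omega<\varepsilon/(\varepsilon+\kappa)$, it is negative, so $x_k=0$ and $x_\omega=1$, a contradiction. If $x_\omega>\varepsilon/(\varepsilon+\kappa/2)$, it is positive, so $x_k=1$ and $x_\omega=0$, again a contradiction. Therefore
\[ \frac{\varepsilon}{\varepsilon+\kappa}\le x_\omega\le\frac{\varepsilon}{\varepsilon+\kappa/2}. \]
For a rare switch, this interval is $[\frac{\rho}{2+\rho},\frac{\rho}{1+\rho}]\subseteq[\rho/3,\rho]$. For a frequent switch, it gives $x_\omega\ge\frac1{1+\rho}\ge1-\rho$. This proves part (b). \qed

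\end{document}
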